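\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=20mm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Law}{\mathcal{L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[Triangular coordinate-wise CLT]{Triangular coordinate-wise Wasserstein central limit theorem in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60F05, 49Q22}
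\keywords{Multivariate central limit theorem, Gaussian coupling, Wasserstein metric, Hopf--Lax formula, exchangeable pairs}

\begin{abstract}
Let $W_n$ be a normalized sum of independent centered random vectors with finite second moments. For any ordering of the eigen coordinates, we find one Gaussian coupling in which the error of the $j$-th coordinate is bounded by a truncated fourth moment of the \emph{first $j$ coordinates} of the summands. The same theorem contains Ruan's simultaneous coordinate-wise bound, with the coefficient $197/108$ lowered to $7/4$. We also prove a matrix version that controls every direction, and a version that controls all moments of order $p>2$ of all coordinates. The proofs combine resampling with a Hopf--Lax evolution whose cost changes in time.

The coordinate bounds extend to Hilbert space, and the triangular bound is optimal in the worst case. If the covariance has eigenvalues $\sigma_1^2\ge\sigma_2^2\ge\cdots$ and the eigen coordinates have kurtosis at most $\kappa$, the worst-case squared Wasserstein error equals $\sum_j\sigma_j^2\min\{1,\kappa j/n\}$ up to absolute constants.
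\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

Let $X_1,\ldots,X_n$ be independent centered random vectors, $W_n=n^{-1/2}\sum_iX_i$ and $\Sigma=\Cov(W_n)$. In dimension one, $p+2$ moments give the rate $n^{-1/2}$ in the Wasserstein distance $\W_p$. This is due to Rio \cite{rio} for $p\le2$ and to Bobkov \cite{bobkov} for $p>2$. For bounded vectors, Zhai \cite{zhai} and Eldan, Mikulincer and Zhai \cite{emz} obtained $\W_2$ bounds that are optimal up to a logarithm. Bonis \cite{bonis} reached the rate $n^{-1/2}$ for isotropic vectors with four moments.

Write $\Delta_i=X_i'-X_i$, where $(X_i')$ is an independent copy of $(X_i)$. In an eigenbasis of $\Sigma$, with eigenvalues $\sigma_j^2$, put
\[
b_j=\frac1{n^2\sigma_j^2}\sum_{i=1}^n\E\big[|\Delta_i|^2\Delta_{i,j}^2\big].
\]
Fang, Su, Wang and Wang \cite[Theorem 2.1]{fang} proved $\W_2^2(\Law(W_n),N(0,\Sigma))\le2\sum_j\min\{\sigma_j^2,b_j\}$. They conjectured that one coupling realizes all terms of this sum separately. Ruan \cite[Theorem 1.1]{ruan} confirmed this with a coupling of $W_n$ and $G\sim N(0,\Sigma)$ such that\footnote{Formula (1.2) of \cite{ruan} prints $197/208$. The abstract and the proof there both give $197/108$.}
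\begin{equation}\label{eq:ruan}
\E(W_{n,j}-G_j)^2\le\min\Big\{2\sigma_j^2,\frac{197}{108}\,b_j\Big\}\quad\text{for all }j.
\end{equation}

In \eqref{eq:ruan} every coordinate pays for all the others through $|\Delta_i|^2$, and the bound shows no convergence when $b_j=\infty$. It is natural to ask for more. Can one coupling treat the first $m$ coordinates, for every $m$, as accurately as the isotropic fourth moment bound would if the other coordinates were absent? We show that it can, under second moments only. The resulting error profile is optimal in the worst case, up to an absolute constant.

From \cite{bonis,fang,ruan} we take the resampling of one summand and its absorption by a Gaussian shift, truncated at the noise scale. A Bessel type use of the covariance, which removes the dimension, goes back to \cite{fang}. The separation argument that produces a single coupling is from \cite{ruan}. In place of stochastic localization we use Kantorovich duality and the Hopf--Lax formula, in the spirit of Bobkov, Gentil and Ledoux \cite{bgl}. This allows us to absorb only the expensive coordinates of a resampling step and to pay for the rest through semiconcavity.

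\subsection{Notation}

For a positive semidefinite matrix $A$ we write $|x|_A^2=\ip{x}{Ax}$, and $\preccurlyeq$ is the order of quadratic forms. The $L^p$ norm of a random variable is $\|\cdot\|_p$. A constant $C_p$ depends only on $p$ and may change between occurrences.

Fix an orthonormal eigenbasis $(e_j)_{j=1}^d$ of $\Sigma$, \emph{in any order}, with $\Sigma e_j=\sigma_j^2e_j$. Coordinates with $\sigma_j=0$ vanish almost surely, so we delete them and assume that all $\sigma_j>0$. Let $P_j$ be the projection onto the first $j$ coordinates, with $P_0=0$. The standardized differences are
\[
D_i=n^{-1/2}\Sigma^{-1/2}\Delta_i,\qquad\text{that is,}\qquad D_{i,j}=\frac{\Delta_{i,j}}{\sigma_j\sqrt n}.
\]
Finally, let $\Phi(r)=r^2$ for $0\le r\le2$ and $\Phi(r)=4r-4$ for $r\ge2$. This function is convex and $4$-Lipschitz, and $\min\{r^2,2r\}\le\Phi(r)\le r^2$.

\subsection{Main results}

In all three theorems $X_1,\ldots,X_n$ are independent centered vectors in $\R^d$ with $\E|X_i|^2<\infty$, and $G\sim N(0,\Sigma)$.

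\begin{theorem}\label{thm:main}
Let $\theta_{j,k}\ge0$ satisfy $\theta_{j,k}+\theta_{k,j}\ge1$ for all $j,k$. There is a coupling of $W_n$ and $G$ such that, simultaneously for all $j$,
\begin{equation}\label{eq:main}
\E(W_{n,j}-G_j)^2\le\sigma_j^2\min\{2,z_j\},\qquad
z_j=7\sum_{i=1}^n\E\Big[D_{i,j}^2\min\Big\{2,\sum_k\theta_{j,k}^2D_{i,k}^2\Big\}\Big].
\end{equation}
In particular, $\theta_{j,k}=1_{\{k\le j\}}$ gives the triangular bound
\begin{equation}\label{eq:tri}
\E(W_{n,j}-G_j)^2\le\frac7n\sum_{i=1}^n\E\Big[\Delta_{i,j}^2\min\Big\{2,\frac1n\sum_{k\le j}\frac{\Delta_{i,k}^2}{\sigma_k^2}\Big\}\Big],
\end{equation}
and $\theta_{j,k}=\sigma_k/(2\sigma_j)$ gives $\E(W_{n,j}-G_j)^2\le\min\{2\sigma_j^2,\frac74b_j\}$.
\end{theorem}

The last bound implies \eqref{eq:ruan}. The right side of \eqref{eq:tri} does not involve the coordinates $k>j$. For i.i.d.\ summands it tends to zero with no further moment assumption. Summing \eqref{eq:tri} gives, under one coupling and for every $m$,
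\[
\E|P_m\Sigma^{-1/2}(W_n-G)|^2\le7\sum_i\E|P_mD_i|^4 .
\]
Up to the constant, this is the bound of \cite{fang} for the first $m$ standardized coordinates taken alone.

The next theorem covers all directions. An error budget that suffices for each subspace separately also suffices for all subspaces at once.

\begin{theorem}\label{thm:matrix}
Let $M$ be a positive semidefinite matrix such that
\begin{equation}\label{eq:subspace}
\sum_{i=1}^n\E\,\Phi(|PD_i|^2)\le\tr(PM)\quad\text{for every orthogonal projection }P.
\end{equation}
There is a coupling with $\E[(W_n-G)(W_n-G)^\top]\preccurlyeq\frac72\Sigma^{1/2}M\Sigma^{1/2}$. One admissible choice is
\begin{equation}\label{eq:M}
M_{j,k}=6\sum_{i=1}^n\E\big[D_{i,j}D_{i,k}\min\{2,|P_{j\wedge k}D_i|^2\}\big].
\end{equation}
\end{theorem}

The triangular structure persists for higher moments.

\begin{theorem}\label{thm:p}
There is a coupling of $W_n$ and $G$ such that, simultaneously for all $j$ and all real $p>2$,
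\begin{equation}\label{eq:p}
\E|W_{n,j}-G_j|^p\le C_p\,\sigma_j^p\sum_{i=1}^n\E\big[D_{i,j}^2\,|P_jD_i|^p\big].
\end{equation}
\end{theorem}

For $j=1$ this is the one-dimensional bound of \cite{bobkov}. If the $\sigma_j$ are nonincreasing, the right side is at most $C_pn^{-1-p/2}\sigma_j^{-2}\sum_i\E[|\Delta_i|^p\Delta_{i,j}^2]$, the $L^p$ analogue of $b_j$. Bounds for the Euclidean distance $\W_p$ appear in \cite{bonis} and \cite[Proposition 3.1]{fang}.

\begin{remark}
The three theorems use different couplings. The constant in our proof of \eqref{eq:p} blows up as $p\downarrow2$, and we do not know whether one coupling satisfies both \eqref{eq:tri} and \eqref{eq:p}. The numerical constants are not claimed to be optimal.
\end{remark}

\section{The weighted estimate}

Put $U_i=n^{-1/2}\Sigma^{-1/2}X_i$ and $S=\sum_iU_i$. Then $D_i=U_i'-U_i$ is symmetric and
\begin{equation}\label{eq:iso}
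\sum_i\E[D_iD_i^\top]=2I_d .
\end{equation}
Let $Z\sim N(0,I_d)$ be independent of all $U_i,U_i'$. For a continuous cost $c\ge0$, let $\T_c(V,V')$ be the infimum of $\E c(V-V')$ over all couplings of the laws of $V$ and $V'$. We write $\T_A$ when $c=|\cdot|_A^2$.

\begin{theorem}\label{thm:weighted}
Let $U_1,\ldots,U_n$ be independent centered vectors in $\R^d$ with $\Cov(S)=I_d$. For every positive definite matrix $A$,
\begin{equation}\label{eq:weighted}
\T_A(S,Z)\le7\sum_{i=1}^n\E\int_0^\infty\Phi\big(|e^{-\tau A^{-1}}D_i|^2\big)\,d\tau .
\end{equation}
\end{theorem}

For $A=\diag(a_j)$, the inequality $\Phi(r)\le r^2$ turns \eqref{eq:weighted} into
\begin{equation}\label{eq:harmonic}
\T_A(S,Z)\le\frac74\sum_{j,k}\frac{2a_ja_k}{a_j+a_k}\sum_i\E[D_{i,j}^2D_{i,k}^2].
\end{equation}
After rescaling, \cite[Theorem 2.1]{ruan} is the same inequality with the geometric mean $\sqrt{a_ja_k}$ and the constant $197/108$. The harmonic mean is at most $2\min\{a_j,a_k\}$, and this is what makes \eqref{eq:tri} possible. Sections \ref{sec:dual}--\ref{sec:int} prove Theorem \ref{thm:weighted}.

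\section{Gaussian interpolation and the dual cost}\label{sec:dual}

Let $Q_cg(x)=\inf_u\{g(x-u)+c(u)\}$. Kantorovich duality \cite[Theorem 5.10]{villani} states that
\begin{equation}\label{eq:kant}
\T_c(V,V')=\sup_g\big\{\E Q_cg(V)-\E g(V')\big\},
\end{equation}
where $g$ is bounded and continuous. Such a function is a decreasing limit of bounded Lipschitz functions, so we may take $g$ Lipschitz. For $s>0$ set
\[
\rho=(1+s)^{-1/2},\qquad V=V_s=\rho\,(S+\sqrt s\,Z),\qquad L_y(z)=e^{\ip yz-|y|^2/2}.
\]
Thus $V_s\to S$ as $s\to0$, and $V_s\to Z$ as $s\to\infty$. Let $\E_Z$ denote integration over $Z$ alone. For bounded Borel $H$,
\begin{equation}\label{eq:shift}
\E_ZH(V+\rho\sqrt s\,y)=\E_Z[H(V)L_y(Z)],\qquad \E_Z[L_y(Z)L_{y'}(Z)]=e^{\ip y{y'}}.
\end{equation}
If $f$ is bounded and Lipschitz, then $y\mapsto\E_Zf(V+y)$ is smooth, with gradient $\E_Z\nabla f(V+y)$.

\begin{lemma}\label{lem:hl}
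Let $c_s(u)=\sum_\ell\alpha_\ell(s)c^{(\ell)}(u)$ be a finite sum, where $c^{(\ell)}\in C^1(\R^d)$ and the $\alpha_\ell$ are locally absolutely continuous on $(0,\infty)$. Assume that $c_s\ge0$, that $c_s(0)=0$, and that $c_s(u)\to\infty$ as $|u|\to\infty$, locally uniformly in $s$. Let $g$ be bounded and Lipschitz, let $f_s=Q_{c_s}g$, and let $u_s(x)$ be a Borel choice of minimizer. Then $f_s$ is bounded and Lipschitz, $f_s\le g$, and
\begin{equation}\label{eq:semi}
f_{s'}(x+w)-f_s(x)\le c_{s'}(u_s(x)+w)-c_s(u_s(x)).
\end{equation}
Also $\nabla f_s(x)=\nabla c_s(u_s(x))$ for almost every $x$. The function $F(s)=\E f_s(V_s)$ is locally absolutely continuous. For almost every $s$, with $f=f_s$, $u=u_s(V)$ and $\dot c_s=\partial_sc_s$,
\begin{equation}\label{eq:Fprime}
F'(s)=\E\dot c_s(u)+\frac{\rho^3}2\,\E\Big\langle\nabla f(V),\frac Z{\sqrt s}+\sum_iD_i\Big\rangle .
\end{equation}
\end{lemma}

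\begin{proof}
We have $\inf g\le f_s\le g$, and $f_s$ inherits the Lipschitz constant of $g$. Minimizers exist and satisfy $c_s(u)\le2\sup|g|$, so they are bounded locally uniformly in $s$. Using $u_s(x)+w$ as a competitor at the point $x+w$ gives \eqref{eq:semi}. The case $s'=s$ identifies the gradient wherever $f_s$ is differentiable. The case $w=0$ gives locally $\sup|f_{s'}-f_s|\le C\sum_\ell|\alpha_\ell(s')-\alpha_\ell(s)|$. Hence $F$ is locally absolutely continuous.

Suppose that $F$ and all $\alpha_\ell$ are differentiable at $s$. The difference quotients of $s'\mapsto f_{s'}(V_{s'})$ at $s$ are then dominated by $C(1+|S|+|Z|)$. Apply \eqref{eq:semi} with $x=V_s$ and $w=V_{s'}-V_s$. Fatou's lemma, for $s'\downarrow s$ and for $s'\uparrow s$, gives the two inequalities in
\[
F'(s)=\E\big[\dot c_s(u)+\ip{\nabla c_s(u)}{\partial_sV_s}\big].
\]
Finally, $V$ has a density, $\partial_sV_s=\frac12\rho^3(Z/\sqrt s-S)$, and $\E[D_i\mid U_1,\ldots,U_n,Z]=-U_i$.
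\end{proof}

\section{Resampling and truncation at the noise scale}

The hypotheses of Theorem \ref{thm:weighted} are invariant under rotations, so assume $A=\diag(a_j)$. Put $B=A^{-1}$. For $D\in\R^d$ and $s>0$ define
\begin{gather*}
x(\tau)=e^{-\tau B}D,\qquad R(\tau)=|x(\tau)|^2,\qquad \tau_s=\inf\{\tau\ge0:R(\tau)\le s\},\\
h=x(\tau_s),\qquad y(\tau)=\frac{x(\tau\vee\tau_s)}{\sqrt s},\qquad
\xi(z)=\int_0^\infty Bx(\tau)\big(L_{y(\tau)}(z)-1\big)\,d\tau .
\end{gather*}
The function $R$ is nonincreasing, and $|y(\tau)|^2=\min\{1,R(\tau)/s\}$. The vector $h$ is the part of $D$ that the noise will absorb. It favors the coordinates with large $a_j$. A subscript $i$ indicates that $D=D_i$. Let
\[
\bar v(z)=\sum_i\E\xi_i(z)-\frac z{\sqrt s},\qquad
\tilde v=\sum_i\big(\E[\xi_i(Z)\mid U_i,Z]-\E[\xi_i(Z)\mid Z]\big).
\]

\begin{lemma}\label{lem:stein}
In Lemma \ref{lem:hl}, suppose that each $c_s$ is a quadratic form. For almost every $s$,
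\begin{equation}\label{eq:stein}
-F'(s)\le-\E\dot c_s(u)+\frac{\rho^3}2\E\ip{\nabla f(V)}{\tilde v+\bar v(Z)}+\frac{\rho^4}2\sum_i\E c_s(D_i-h_i).
\end{equation}
\end{lemma}

\begin{proof}
Fix $i$ and omit it. Exchanging $U_i$ and $U_i'$ shows that $\E f(V+\rho D)=\E f(V)$. By \eqref{eq:semi} at the point $V+\rho h$, almost surely
\[
f(V+\rho D)\le f(V+\rho h)+\rho\ip{\nabla f(V+\rho h)}{D-h}+\rho^2c_s(D-h).
\]
Since $x'=-Bx$ and $x(\infty)=0$, we have $D-h=\int_0^{\tau_s}Bx(\tau)\,d\tau$ and
\[
\E_Z[f(V+\rho h)-f(V)]=\rho\int_{\tau_s}^\infty\E_Z\ip{\nabla f(V+\rho x(\tau))}{Bx(\tau)}\,d\tau .
\]
Combining these facts with \eqref{eq:shift} and dividing by $\rho$, we get
\[
0\le\E\Big\langle\nabla f(V),\int_0^\infty Bx(\tau)L_{y(\tau)}(Z)\,d\tau\Big\rangle+\rho\,\E c_s(D-h).
\]
The integral equals $D+\xi(Z)$. Since $V$ does not depend on $U_i'$, we may replace $\xi_i(Z)$ by $\E[\xi_i(Z)\mid U_i,Z]$. Now sum over $i$ and use \eqref{eq:Fprime}.
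\end{proof}

For $q>0$ put $\psi(q)=\sinh(q\wedge1)-2(q\wedge1)+q$. Then $0<\psi(q)\le q$.

\begin{lemma}\label{lem:three}
For every $s>0$ the following hold.

(i) $|D-h|_A^2\le2\int_0^\infty(R(\tau)-s)_+\,d\tau$.

(ii) $\E|\tilde v|_A^2\le\frac{e-1}2\sum_i\E\int_0^\infty\min\{R_i(\tau)^2/s,\,2R_i(\tau)\}\,d\tau$.

(iii) $\bar v(z)=\sum_i\E\int_0^\infty Bx_i(\tau)\beta_i(\tau,z)\,d\tau$, with scalars $\beta_i$ that satisfy $\E_Z\beta_i(\tau,Z)^2\le\psi(R_i(\tau)/s)$.
\end{lemma}

\begin{proof}
\textbf{1}. Both sides of (i) vanish if $\tau_s=0$. Otherwise $R(\tau_s)=s$, and the right side is $2\int_0^{\tau_s}(R(\tau)-R(\tau_s))\,d\tau$. With $t=\tau_s/a_j$, coordinate $j$ contributes $a_jD_j^2(1-e^{-t})^2$ to the left side and $a_jD_j^2(1-e^{-2t}-2te^{-2t})$ to the right side. The comparison reduces to $1+t\le e^t$.

\textbf{2}. Fix $D$, and write $t=(\tau+\tau')/2$. We have $\ip{x(\tau)}{Bx(\tau')}=-\frac12R'(t)\ge0$ and
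\[
0\le\ip{y(\tau)}{y(\tau')}=\frac1sR\Big(\frac{\tau\vee\tau_s+\tau'\vee\tau_s}2\Big)\le\frac{R(t\vee\tau_s)}s=\min\Big\{1,\frac{R(t)}s\Big\}.
\]
Use \eqref{eq:shift} and $e^r-1\le(e-1)r$ for $r\in[0,1]$. The image of $d\tau\,d\tau'$ under the map to $t$ is $4t\,dt$. An integration by parts then gives
\begin{align*}
\E_Z|\xi(Z)|_A^2&\le(e-1)\int_0^\infty2t\,(-R'(t))\min\{1,R(t)/s\}\,dt\\
&=2(e-1)\int_0^\infty\!\!\int_0^{R(t)}\min\{1,r/s\}\,dr\,dt
\le(e-1)\int_0^\infty\min\{R(t)^2/s,\,2R(t)\}\,dt .
\end{align*}
Given $Z$, the summands $\tilde\xi_i$ of $\tilde v$ are independent and centered. Hence $\E|\tilde v|_A^2=\sum_i\E|\tilde\xi_i|_A^2$. Define $\tilde\xi_i'$ in the same way with $U_i'$ in place of $U_i$. Then $\tilde\xi_i$ and $\tilde\xi_i'$ are projections of $\xi_i(Z)$ onto orthogonal subspaces of $L^2$. They have equal norms, because the measure preserving map $(U_i,U_i',Z)\mapsto(U_i',U_i,-Z)$ sends $\xi_i(Z)$ to $-\xi_i(Z)$. So $\E|\tilde\xi_i|_A^2\le\frac12\E|\xi_i(Z)|_A^2$, which proves (ii).

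\textbf{3}. By \eqref{eq:iso}, $\sum_i\E\int_0^\infty Bx_i(\tau)x_i(\tau)^\top d\tau=2\int_0^\infty Be^{-2\tau B}d\tau=I_d$. Replacing $D$ by $-D$ changes the signs of $x$ and $y$. As $D_i$ is symmetric, the representation in (iii) holds with
\[
\beta(\tau,z)=\tfrac12\big(L_{y(\tau)}(z)-L_{-y(\tau)}(z)\big)-\ip{x(\tau)}z/\sqrt s .
\]
By \eqref{eq:shift}, $\E_Z\beta^2=\sinh|y|^2-2\ip xy/\sqrt s+R/s$. Since $R$ is nonincreasing, $\ip xy/\sqrt s\ge|y|^2=\min\{1,R/s\}$. This proves (iii).
\end{proof}

\section{Integration of the estimates}\label{sec:int}

We choose $c_s$ so that $\dot c_s$ cancels the terms containing $\nabla f$ in \eqref{eq:stein}.

\begin{proof}[Proof of Theorem \ref{thm:weighted}]
\textbf{1}. For $r>0$ let
\[
\omega_s(r)=\frac{\rho^3}2\sqrt{\psi(r/s)},\qquad \Omega(r)=\int_0^\infty\omega_s(r)\,ds .
\]
Since $\psi(q)\le q$ and $\int_0^\infty\rho^3s^{-1/2}ds=2$, we have $\Omega(r)\le\sqrt r$. Also $\Omega(r)\le\frac r2\int_0^\infty\sqrt{\psi(q)}\,q^{-2}dq$. From $\sinh1<1.18$ we get $\psi(q)\le0.18q^3$ for $q\le1$, and $\psi(q)\le q-0.82$ for $q\ge1$. By Cauchy--Schwarz on $[1,\infty)$,
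\[
\int_0^\infty\frac{\sqrt{\psi(q)}}{q^2}\,dq\le2\sqrt{0.18}+\Big(\int_1^\infty\frac{dq}{q^{3/2}}\int_1^\infty\frac{q-0.82}{q^{5/2}}\,dq\Big)^{1/2}\le0.85+1.71 .
\]
Therefore
\begin{equation}\label{eq:Omega}
\Omega(r)^2\le\min\{1.64\,r^2,\ r\}.
\end{equation}

\textbf{2}. With the convention that all integrands vanish when $D_i=0$, define
\[
N_s=\sum_i\E\int_0^\infty\frac{\omega_s(R_i(\tau))}{\Omega(R_i(\tau))}\,Bx_i(\tau)\,(Bx_i(\tau))^\top d\tau .
\]
By \eqref{eq:iso}, $\int_0^\infty N_s\,ds=2\int_0^\infty B^2e^{-2\tau B}d\tau=B$. Set
\[
K_s=\Big(\frac12-\frac1\pi\arctan\sqrt s\Big)B+\frac12\int_s^\infty N_t\,dt,\qquad c_s(u)=\frac12\ip u{K_s^{-1}u}.
\]
Since $\rho=\cos(\arctan\sqrt s)\le\frac\pi2-\arctan\sqrt s$, we have $\frac\rho\pi B\preccurlyeq K_s\preccurlyeq B$. Thus
\begin{equation}\label{eq:cs}
\tfrac12|\cdot|_A^2\le c_s\le\tfrac\pi{2\rho}|\cdot|_A^2,
\end{equation}
and Lemmas \ref{lem:hl} and \ref{lem:stein} apply. Write $b=\nabla f(V)=K_s^{-1}u$. Then
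\begin{equation}\label{eq:cdot}
\dot c_s(u)=-\tfrac12\ip b{\dot K_sb}=\frac{\rho^2}{4\pi\sqrt s}|b|_B^2+\frac14|b|_{N_s}^2 .
\end{equation}

\textbf{3}. Young's inequality gives
\[
\frac{\rho^3}2\ip b{\tilde v}\le\frac{\rho^2}{4\pi\sqrt s}|b|_B^2+\frac\pi4\rho^4\sqrt s\,|\tilde v|_A^2 .
\]
Apply it also under the integral in Lemma \ref{lem:three}(iii). For all fixed $b,z\in\R^d$,
\[
\frac{\rho^3}2\ip b{\bar v(z)}\le\frac14|b|_{N_s}^2+\sum_i\E\int_0^\infty\frac{\rho^6\,\Omega(R_i(\tau))}{4\,\omega_s(R_i(\tau))}\,\beta_i(\tau,z)^2\,d\tau .
\]
Substitute $b=\nabla f(V)$ and $z=Z$, and take expectations. In \eqref{eq:stein} the terms containing $b$ cancel against \eqref{eq:cdot}. Lemma \ref{lem:three} and \eqref{eq:cs} leave
\[
-F'(s)\le\sum_i\E\int_0^\infty\Psi_s(R_i(\tau))\,d\tau,
\]
where
\[
\Psi_s(r)=\frac{\pi(e-1)}8\rho^4\sqrt s\,\min\Big\{\frac{r^2}s,2r\Big\}+\Omega(r)\,\omega_s(r)+\frac\pi2\rho^3(r-s)_+ .
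\]

\textbf{4}. We have $\int_0^\infty\rho^4s^{\pm1/2}ds=\pi/2$, $\int_0^\infty\rho^3ds=2$ and $\pi^2(e-1)/16<1.06$. With \eqref{eq:Omega},
\[
\int_0^\infty\Psi_s(r)\,ds\le1.06\min\{r^2,2r\}+\min\{1.64r^2,r\}+\min\{0.79r^2,3.15r\}\le\tfrac72\min\{r^2,2r\}.
\]
Let $c=\frac12|\cdot|_A^2$. By \eqref{eq:cs}, $Q_cg\le f_s\le g$. Hence, for $0<s<s'$,
\[
\E Q_cg(V_s)-\E g(V_{s'})\le F(s)-F(s')\le\frac72\sum_i\E\int_0^\infty\Phi(R_i(\tau))\,d\tau .
\]
Let $s\to0$ and $s'\to\infty$, and take the supremum over $g$. By \eqref{eq:kant} the left side becomes $\frac12\T_A(S,Z)$.
\end{proof}

\section{One coupling for all coordinates}

The next lemma is \cite[Lemma 6.1]{ruan} for a general family of costs.

\begin{lemma}\label{lem:sep}
Let $V,V'$ be random elements of a separable Hilbert space. Let $(c_\ell)$ be any family of continuous nonnegative costs, and let $t_\ell\in[0,\infty)$. Suppose that $\T_{\sum a_\ell c_\ell}(V,V')\le\sum a_\ell t_\ell$ for every finite subfamily and all positive weights $a_\ell$. Then some coupling satisfies $\E c_\ell(V-V')\le t_\ell$ for all $\ell$.
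\end{lemma}

\begin{proof}
The set of couplings is weakly compact, and each constraint defines a closed subset. So it suffices to treat $m<\infty$ costs. Let $C\subset[0,\infty)^m$ consist of the vectors that dominate $(\E c_\ell(V-V'))_\ell$ for some coupling. This set is nonempty, convex, closed, and stable under increasing coordinates. If $t\notin C$, there is $a$ with $\ip at<\inf_{t'\in C}\ip a{t'}$, and necessarily $a\ge0$. The strict inequality survives adding a small $\varepsilon>0$ to every $a_\ell$. This contradicts the hypothesis.
\end{proof}

We will also use that a coupling of some coordinates extends, by disintegration, to a coupling of the full vectors.

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{1}. Fix $x\in\R^d$ and $A=\diag(a_j)$ with $a_j>0$. Let $J=\{j:\sum_k\theta_{j,k}^2x_k^2<2\}$. Since $\Phi(r+r')\le r^2+4r'$,
\[
\int_0^\infty\Phi\big(|e^{-\tau A^{-1}}x|^2\big)\,d\tau\le\frac12\sum_{j,k\in J}\frac{x_j^2x_k^2}{a_j^{-1}+a_k^{-1}}+2\sum_{j\notin J}a_jx_j^2 .
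\]
By Cauchy--Schwarz, $1\le(\theta_{j,k}+\theta_{k,j})^2\le(a_j^{-1}+a_k^{-1})(a_j\theta_{j,k}^2+a_k\theta_{k,j}^2)$. So the right side is at most $\sum_ja_jx_j^2\min\{2,\sum_k\theta_{j,k}^2x_k^2\}$. Theorem \ref{thm:weighted} now yields
\begin{equation}\label{eq:allweights}
\T_A(S,Z)\le\sum_ja_jz_j .
\end{equation}

\textbf{2}. Take a finite set of coordinates with positive weights $a_j$. Apply \eqref{eq:allweights} to the subvector formed by those with $z_j<2$. Deleting coordinates can only decrease the $z_j$. As in \cite{fang,ruan}, choose the other Gaussian coordinates independently of everything else, so that each has mean squared error $2$. The weighted cost is then at most $\sum_ja_j\min\{2,z_j\}$. Lemma \ref{lem:sep}, with the costs $u_j^2$, gives \eqref{eq:main} after multiplication by $\sigma_j^2$.

For the last choice of $\theta$, note that $\theta_{j,k}+\theta_{k,j}\ge1$ and $\sum_k\theta_{j,k}^2D_{i,k}^2=|\Delta_i|^2/(4n\sigma_j^2)$.
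\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:matrix}]
\textbf{1}. Let $A$ be positive definite, and let $\Pi_t$ project onto its eigenspaces with eigenvalue greater than $t$. Then $A=\int_0^\infty\Pi_t\,dt$ and $|e^{-\tau A^{-1}}x|^2=\int_0^\infty|\Pi_{2\tau/r}x|^2e^{-r}dr$. By Jensen's inequality and the substitution $t=2\tau/r$,
\[
\int_0^\infty\Phi\big(|e^{-\tau A^{-1}}x|^2\big)\,d\tau\le\frac12\int_0^\infty\Phi(|\Pi_tx|^2)\,dt .
\]
Thus \eqref{eq:weighted} and \eqref{eq:subspace} give $\T_A(S,Z)\le\frac72\tr(AM)$. Adding $\varepsilon I_d$ extends this to semidefinite $A$. Apply Lemma \ref{lem:sep} to the costs $\ip\zeta u^2$, $\zeta\in\R^d$, with targets $\frac72\ip\zeta{M\zeta}$. This gives the coupling.

\textbf{2}. Direct integration shows that
\[
6\int_0^2(\sqrt r-\sqrt s)_+^2\,ds=\Phi(r)+8(\sqrt r-\sqrt2)_+^2\ge\Phi(r).
\]
If $|h|^2\le s$, then $|P(D-h)|\ge(|PD|-\sqrt s)_+$ for every orthogonal projection $P$. Hence, for any measurable choice of vectors $h_{i,s}$ with $|h_{i,s}|^2\le s$, the matrix
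\begin{equation}\label{eq:genM}
M=6\sum_i\int_0^2\E\big[(D_i-h_{i,s})(D_i-h_{i,s})^\top\big]\,ds
\end{equation}
satisfies \eqref{eq:subspace}. Taking the $j$-th coordinate of $h_{i,s}$ to be $D_{i,j}1_{\{|P_jD_i|^2\le s\}}$ gives \eqref{eq:M}.
\end{proof}

\section{Moments of higher order}

We use two classical inequalities for $p\ge2$. The first is Rosenthal's \cite{rosenthal}. For independent real variables $\zeta_i$,
\begin{equation}\label{eq:ros}
\E\Big|\sum_i(\zeta_i-\E\zeta_i)\Big|^p+\E\Big(\sum_i\zeta_i^2\Big)^{p/2}\le C_p\Big[\Big(\sum_i\E\zeta_i^2\Big)^{p/2}+\sum_i\E|\zeta_i|^p\Big].
\end{equation}
The second is the Gaussian Poincar\'e inequality $\|H(Z)-\E H(Z)\|_p\le C_p\|\,|\nabla H(Z)|\,\|_p$ \cite[Theorem 2.2]{pisier}.

In this section the truncation follows the order of the coordinates. For $D\in\R^d$, $s>0$ and $t\in[0,1]$, set
\begin{gather*}
h_j=D_j1_{\{|P_jD|^2\le s\}},\qquad w=D-h,\qquad y_{j,t}=\frac{P_{j-1}D+tD_je_j}{\sqrt s},\\
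\eta_j(z)=h_j\int_0^1\big(L_{y_{j,t}}(z)-1\big)\,dt .
\end{gather*}
As before, a first subscript $i$ indicates that $D=D_i$. Let
\[
v=\frac Z{\sqrt s}+\sum_i\big(2w_i-\eta_i(Z)\big).
\]

\begin{lemma}\label{lem:pbounds}
Fix $j$ and $p>2$, and suppose that $\delta^p:=\sum_i\E[D_{i,j}^2|P_jD_i|^p]$ is finite. Then
\[
\int_0^\infty\!\rho^3\|v_j\|_p\,ds\le C_p\delta,\quad
\int_0^\infty\!\rho^4\Big\|\sum_iw_{i,j}^2\Big\|_{p/2}ds\le C_p\delta^2,\quad
\int_0^\infty\!\sum_i\E|w_{i,j}|^p\,ds\le\delta^p .
\]
\end{lemma}

\begin{proof}
\textbf{1}. Put $q_i=\min\{1,|P_jD_i|^2/s\}$. By H\"older's inequality and $\sum_i\E D_{i,j}^2=2$,
\begin{equation}\label{eq:holder}
\sum_i\E[D_{i,j}^2|P_jD_i|^r]\le2\delta^r\quad(0\le r\le p),\qquad \sum_i\E[|D_{i,j}|^p|P_jD_i|^2]\le\delta^p ,
\end{equation}
where the second inequality uses $|D_{i,j}|\le|P_jD_i|$. Since $w_{i,j}=D_{i,j}1_{\{s<|P_jD_i|^2\}}$, the third claim follows. We also get $\int_0^\infty\sum_i\E w_{i,j}^2\,ds\le2\delta^2$ and $\sum_i\E|w_{i,j}|^p\le\delta^p/s$. The second claim then follows from \eqref{eq:ros}, because $\int_0^\infty\rho^4s^{-2/p}ds<\infty$.

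\textbf{2}. For $|y|\le1$, Taylor's formula gives
\begin{equation}\label{eq:taylor}
\|L_y(Z)-1\|_p\le C_p|y|,\qquad \big\|\tfrac12(L_y(Z)+L_{-y}(Z))-1\big\|_p\le C_p|y|^2 .
\end{equation}
If $h_{i,j}\ne0$, then $|y_{i,j,t}|^2\le q_i\le1$. If $w_{i,j}\ne0$, then $q_i=1$. So $\zeta_i=2w_{i,j}-\eta_{i,j}(Z)$ satisfies $(\E_Z|\zeta_i|^p)^{1/p}\le C_p|D_{i,j}|\sqrt{q_i}$. Apply \eqref{eq:ros} given $Z$, then Minkowski's inequality and \eqref{eq:holder}:
\[
\|v_j-\E[v_j\mid Z]\|_p\le C_p\Big[\Big(\sum_i\E D_{i,j}^2q_i\Big)^{1/2}+\Big(\sum_i\E|D_{i,j}|^pq_i\Big)^{1/p}\Big]\le C_p\delta\,(s^{-1/2}+s^{-1/p}).
\]
The integral of the right side against $\rho^3ds$ is at most $C_p\delta$.

\textbf{3}. By symmetry $\E w_i=0$. Thus $\E[v_j\mid Z]=H(Z)$, where $H(z)=z_j/\sqrt s-\sum_i\E\eta_{i,j}(z)$, and $\E H(Z)=0$. By \eqref{eq:iso}, $e_j/\sqrt s=\sum_i\E\int_0^1D_{i,j}\,y_{i,j,t}\,dt$. Differentiating and using the symmetry of $D_i$, we obtain
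\[
\nabla H(z)=\sum_i\E\int_0^1y_{i,j,t}\,\gamma_{i,t}(z)\,dt,\qquad
\gamma_{i,t}=w_{i,j}-h_{i,j}\Big(\frac{L_{y_{i,j,t}}+L_{-y_{i,j,t}}}2-1\Big).
\]
Again by \eqref{eq:iso}, $\sum_i\E\ip b{y_{i,j,t}}^2\le2/s$ for every unit vector $b$. Cauchy--Schwarz therefore gives $|\nabla H(z)|^2\le\frac2s\sum_i\E\int_0^1\gamma_{i,t}(z)^2dt$. By \eqref{eq:taylor}, $(\E_Z|\gamma_{i,t}(Z)|^p)^{1/p}\le C_p|D_{i,j}|q_i$. Put $r=\min\{p,4\}$. The Poincar\'e and Minkowski inequalities and \eqref{eq:holder} yield
\[
\|H(Z)\|_p^2\le\frac{C_p}s\sum_i\E[D_{i,j}^2q_i^2]\le\frac{C_p}s\min\Big\{1,\frac\delta{\sqrt s}\Big\}^r .
\]
Since $r>2$, we conclude that $\int_0^\infty\|H(Z)\|_p\,ds\le C_p\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:p}]
\textbf{1}. Take any costs $c_s$ as in Lemma \ref{lem:hl}. Fix $i$ and omit it. Exchanging $U_i$ and $U_i'$ sends $V$ to $V+\rho D$ and $h$ to $-h$. Hence $\E f(V+\rho h)=\E f(V+\rho w)$. Move from $0$ to $h$ one coordinate at a time, noting that $P_jh=P_jD$ whenever $h_j\neq0$. By \eqref{eq:shift},
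\[
\E[f(V+\rho h)-f(V)]=\rho\,\E\ip{\nabla f(V)}{h+\eta(Z)}.
\]
By \eqref{eq:semi}, $\E[f(V+\rho w)-f(V)]\le\rho\,\E\ip{\nabla f(V)}w+\E\mathcal R$, where
\[
\mathcal R=c_s(u+\rho w)-c_s(u)-\rho\ip{\nabla c_s(u)}w .
\]
As $D=h+w$, it follows that $\E\ip{\nabla f(V)}D\le\E\ip{\nabla f(V)}{2w-\eta(Z)}+\E\mathcal R/\rho$. So \eqref{eq:Fprime} gives
\begin{equation}\label{eq:forward}
F'(s)\le\E\dot c_s(u)+\frac{\rho^3}2\E\ip{\nabla c_s(u)}v+\frac{\rho^2}2\sum_i\E\mathcal R_i .
\end{equation}

\textbf{2}. Consider finitely many pairs $(j,p)$ for which the right side of \eqref{eq:p} is finite, with weights $a_{j,p}>0$. Delete the coordinates that occur in no pair. This can only decrease the quantities $\delta=\delta_{j,p}$ of Lemma \ref{lem:pbounds}, and they remain positive. We use
\[
c_s(u)=\sum_{(j,p)}a_{j,p}\,\alpha_{j,p}(s)\,|u_j|^p,\qquad \alpha_{j,p}(s)=\exp\Big(-\int_0^s\lambda_{j,p}\Big),
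\]
with integrable rates $\lambda_{j,p}\ge0$ to be chosen.

The right side of \eqref{eq:forward} is linear in $c_s$. Fix one pair, omit its indices, and put $Y=\|u_j\|_p$. The Taylor remainder of $|\cdot|^p$ is at most $C_p\rho^2(|u_j|^{p-2}w_j^2+|w_j|^p)$. By H\"older's inequality, this pair contributes at most
\[
a\,\alpha\Big[-\lambda Y^p+C_p'\Big(\rho^3Y^{p-1}\|v_j\|_p+\rho^4Y^{p-2}\Big\|\sum_iw_{i,j}^2\Big\|_{p/2}+\sum_i\E|w_{i,j}|^p\Big)\Big],
\]
for a fixed constant $C_p'$. Choose
\[
\lambda(s)=C_p'\Big(\frac{\rho^3\|v_j\|_p}\delta+\frac{\rho^4}{\delta^2}\Big\|\sum_iw_{i,j}^2\Big\|_{p/2}\Big).
\]
Both $Y^{p-1}\delta$ and $Y^{p-2}\delta^2$ are at most $Y^p+\delta^p$. So the contribution is at most $a(\lambda\delta^p+C_p'\sum_i\E|w_{i,j}|^p)$. By Lemma \ref{lem:pbounds}, its integral over $s$ is at most $C_pa\delta^p$. The same lemma gives $\int_0^\infty\lambda\le C_p$, so $\alpha\ge\varepsilon_p$ for some $\varepsilon_p>0$ that depends only on $p$.

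\textbf{3}. Let $c(u)=\sum a_{j,p}\varepsilon_p|u_j|^p$. Then $Q_cg\le f_s\le g$. Integrating \eqref{eq:forward} gives
\[
\E Q_cg(Z)-\E g(S)\le\sum_{(j,p)}C_pa_{j,p}\delta_{j,p}^p .
\]
By \eqref{eq:kant} the same bound holds for $\T_c(Z,S)$. The weights were arbitrary, so Lemma \ref{lem:sep}, with the costs $\varepsilon_p|u_j|^p$, completes the proof.
\end{proof}

\section{Coordinate-wise central limit theorem in Hilbert space}

Let the $X_i$ be independent, centered and square integrable in a real separable Hilbert space. The operator $\Sigma$ is trace class, and the $X_i$ lie almost surely in $(\ker\Sigma)^\perp$. Fix an orthonormal eigenbasis $(e_j)$ of this subspace, and define $D_{i,j}$ as before. Let $\mathcal B=\{\Sigma^{1/2}x:|x|\le1\}$ be the Cameron--Martin ball. Unlike \cite[Theorem 7.1]{ruan}, the following result needs no fourth moment.

\begin{theorem}\label{thm:hilbert}
Theorems \ref{thm:main} and \ref{thm:p} hold in this setting. Moreover,
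\begin{equation}\label{eq:cm}
\W_2^2(\Law(W_n),N(0,\Sigma))\le21\sum_{i=1}^n\int_0^2\E\dist\Big(\frac{\Delta_i}{\sqrt n},\sqrt s\,\mathcal B\Big)^2ds .
\end{equation}
\end{theorem}

For i.i.d.\ summands the right side is $\frac{21}n\int_0^{2n}\E\dist(\Delta_1,\sqrt t\,\mathcal B)^2dt$. It tends to zero for every square integrable law, by dominated convergence.

\begin{proof}
The proofs of Theorems \ref{thm:main} and \ref{thm:p} verify the hypothesis of Lemma \ref{lem:sep} on finitely many coordinates at a time. They therefore apply unchanged.

In finite dimension, let $h_{i,s}$ in \eqref{eq:genM} be the point of $\{|h|^2\le s\}$ nearest to $D_i$ in the norm $|\cdot|_\Sigma$. Taking the trace in Theorem \ref{thm:matrix} gives \eqref{eq:cm}. In general, apply this to the vectors $P_mX_i$. Their Cameron--Martin ball is $P_m\mathcal B$, and $P_m$ does not increase distances. Since $\E|W_n-P_mW_n|^2=\E|G-P_mG|^2=\sum_{j>m}\sigma_j^2\to0$, we may let $m\to\infty$.
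\end{proof}

\section{Sharp rates under bounded kurtosis}

\subsection{The optimal error profile}

Fix $\kappa\ge1$ and a finite or infinite sequence $\sigma_1\ge\sigma_2\ge\cdots>0$ with $\sum_j\sigma_j^2<\infty$. Let $\mathcal C$ be the class of centered laws with covariance $\Sigma=\diag(\sigma_j^2)$ such that $\E\ip X{e_j}^4\le\kappa\sigma_j^4$ for all $j$. In this section the summands are i.i.d.

\begin{theorem}\label{thm:sharp}
(i) For every law in $\mathcal C$ there is a coupling with
\[
\E(W_{n,j}-G_j)^2\le56\,\sigma_j^2\min\{1,\kappa j/n\}\quad\text{for all }j.
\]
(ii) There is a law in $\mathcal C$ such that, for every $n$ and every coupling,
\[
\sum_{j\le m}\sigma_j^{-2}\,\E(W_{n,j}-G_j)^2\ge\frac m{288}\min\{1,\kappa m/n\}\quad\text{for all }m.
\]
(iii) Consequently,
\[
\frac1{288}\sum_j\sigma_j^2\min\Big\{1,\frac{\kappa j}n\Big\}\le\sup_{\mathcal C}\W_2^2(\Law(W_n),N(0,\Sigma))\le56\sum_j\sigma_j^2\min\Big\{1,\frac{\kappa j}n\Big\}.
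\]
\end{theorem}

By (ii), any nondecreasing sequence of relative errors that is attainable throughout $\mathcal C$ dominates $\frac1{288}\min\{1,\kappa j/n\}$. So the profile in (i) is the smallest possible one, up to a constant. By (iii), the rate $\W_2=O(n^{-1/2})$ holds uniformly on $\mathcal C$ if and only if $\sum_jj\sigma_j^2<\infty$.

\begin{proof}
\textbf{1}. We have $\E\Delta_{i,j}^4\le(2\kappa+6)\sigma_j^4\le8\kappa\sigma_j^4$. Hence $\E[\Delta_{i,j}^2\Delta_{i,k}^2]\le8\kappa\sigma_j^2\sigma_k^2$. With $\theta_{j,k}=1_{\{k\le j\}}$, this gives $z_j\le56\kappa j/n$ in \eqref{eq:main}, which proves (i).

\textbf{2}. We use the lattice obstruction of \cite{zhai} at all dyadic dimensions at once. Let $\epsilon_0,\epsilon_1,\ldots$ be independent uniform signs. Define the Walsh functions $\chi_j=\prod_r\epsilon_r^{t_r}$, where $j-1=\sum_rt_r2^r$ is the binary expansion. Let $\nu$ be independent of the signs, equal to $\pm\sqrt\kappa$ with probability $1/(2\kappa)$ each, and zero otherwise. The law of $X=\nu\sum_j\sigma_j\chi_je_j$ belongs to $\mathcal C$.

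Let $N$ be a power of two. The vector $(\chi_1,\ldots,\chi_N)$ takes $N$ pairwise orthogonal values of length $\sqrt N$. So $(W_{n,j}/\sigma_j)_{j\le N}$ lies in a rotated copy of $\ell\mathbb Z^N$, where $\ell=\sqrt{\kappa N/n}$. By rotation invariance of the Gaussian law, every coupling satisfies
\[
\sum_{j\le N}\sigma_j^{-2}\,\E(W_{n,j}-G_j)^2\ge N\,\E\dist(Z_1,\ell\mathbb Z)^2,\qquad Z_1\sim N(0,1).
\]
The standard normal density $\varphi$ is unimodal, so $\sum_{k\in\mathbb Z}\varphi(x+k\ell)\le\ell^{-1}+\varphi(0)$. For $t=\min\{1,\ell\}/6$ it follows that
\[
\mathbb P(\dist(Z_1,\ell\mathbb Z)\le t)\le2t(\ell^{-1}+0.4)<\tfrac12 .
\]
Thus $\E\dist(Z_1,\ell\mathbb Z)^2\ge\min\{1,\ell^2\}/72$. Choosing $m/2<N\le m$ proves (ii).

\textbf{3}. The upper bound in (iii) is the sum of the bounds in (i). For the lower bound, use $m\min\{1,\kappa m/n\}\ge\sum_{j\le m}\min\{1,\kappa j/n\}$ in (ii). Multiply by $\sigma_m^2-\sigma_{m+1}^2$ and sum over $m$, with $\sigma_{d+1}=0$ in finite dimension.
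\end{proof}

\subsection{Earlier bounds for the same example}

Take the Walsh example with $\kappa=1$. Then $\E[\Delta_{i,j}^2\Delta_{i,k}^2]=4\sigma_j^2\sigma_k^2(1+1_{\{j=k\}})$, so $b_j\asymp\tr\Sigma/n$. The coordinate bounds of \cite{ruan} and the aggregate bound \cite[Theorem 2.1]{fang} therefore give the order $\sum_j\min\{\sigma_j^2,\tr\Sigma/n\}$ for $\W_2^2$.

One does better by rescaling the first $m$ coordinates, applying \cite[Theorem 2.1]{ruan} to them, and coupling the rest independently. This gives the order
\[
\inf_m\Big\{\frac1n\Big(\sum_{j\le m}\sigma_j\Big)^2+\sum_{j>m}\sigma_j^2\Big\}.
\]
It is $O(1/n)$ only when $\sum_j\sigma_j<\infty$. That condition is strictly stronger than $\sum_jj\sigma_j^2<\infty$, as $\sigma_j=1/(j\log(j+1))$ shows. For $\sigma_j^2=j^{-\alpha}$, the resulting orders for $\W_2^2$ are
\[
\begin{array}{l|ccc}
&1<\alpha<2&\alpha=2&\alpha>2\\\hline
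\text{bound \eqref{eq:ruan} and \cite[Theorem 2.1]{fang}}&n^{-1+1/\alpha}&n^{-1/2}&n^{-1+1/\alpha}\\
\text{\cite[Theorem 2.1]{ruan} after rescaling}&n^{1-\alpha}&n^{-1}\log^2n&n^{-1}\\
\text{Theorem \ref{thm:sharp} (exact order)}&n^{1-\alpha}&n^{-1}\log n&n^{-1}
\end{array}
\]
The middle column shows that the triangular bound cannot be deduced from the geometric mean version of \eqref{eq:harmonic}.

\end{document}
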